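# A sharp Pinkall–Sterling theorem for Weingarten tori in the three-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a mean convex torus in $S^3$, embedded or Alexandrov immersed, whose principal curvatures satisfy $\lambda_1+\lambda_2=\psi(\lambda_1-\lambda_2)$. We prove that it is rotationally symmetric if $|\psi'|\le \frac12$. No condition on $\psi''$ is needed. The constant is optimal: with any larger constant there are mean convex Alexandrov immersed solutions with no continuous symmetry. We also prove rotational symmetry for all concave homogeneous curvature equations with nonnegative right-hand side, and for all mean convex tori on which $\arctan\lambda_1+\arctan\lambda_2$ is a nonincreasing function of $\lambda_1$ along an elliptic relation. The proof replaces the two-point maximum principle by a divergence identity, integrated over pairs of points that share an inscribed ball.

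## 1. Introduction

An *Alexandrov immersed torus* is the restriction to $\Sigma=\partial\Omega$ of a smooth immersion $F:\Omega\to S^3$, where $\Omega$ is a compact connected $3$-manifold and $\Sigma$ is a torus. An embedded torus is an example, with $\Omega$ either of its two sides.

Let $N$ be the inward unit normal, $h=-dN$ the shape operator, and $\lambda_1\ge\lambda_2$ the principal curvatures. Put
$$H=\lambda_1+\lambda_2,\qquad s=\lambda_1-\lambda_2,\qquad I=\lambda_1(\Sigma).$$
The torus is *mean convex* if $H\ge0$. It is *elliptic Weingarten* if
$$\lambda_2=f(\lambda_1),\qquad \beta:=-f'>0,$$
with $f$ smooth near $I$. Equivalently, $H=\psi(s)$ with $\psi'=\frac{1-\beta}{1+\beta}\in(-1,1)$.

### Previous results

Brendle [B1] proved Lawson's conjecture that the Clifford torus is the only embedded minimal torus in $S^3$. He treated Alexandrov immersions in [B2]. Andrews and Li [AL] proved the Pinkall–Sterling conjecture that embedded tori of constant mean curvature are rotationally symmetric. Other proofs use integrable systems [HKS] or, for minimal tori, spinors [Z]. Both rely on the special structure of these equations.

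For general Weingarten tori, the best result I know is Brendle's [B3]. It gives rotational symmetry when $\psi$ is even and, for $s>0$,
$$0\le s\psi'<\min\{\psi,s\},\qquad 0\le s\psi''\le 1-\psi'^2. \tag{1.1}$$
The lower bound on $\psi''$ is used to compare the two points in the maximum principle, and the upper bound to construct a barrier. These conditions exclude arbitrarily small perturbations of the constant mean curvature equation, such as $\psi=1+\varepsilon\cos s$. They leave open what actually governs the symmetry.

### New results

**Theorem 1.** *Let $\Sigma$ be a mean convex, Alexandrov immersed, elliptic Weingarten torus in $S^3$. Suppose that one of the following conditions holds throughout $I$.*

* **(A)** $\frac13\le\beta\le3$, *that is,* $|\psi'|\le\frac12$.
* **(B)** *The function $\arctan t+\arctan f(t)$ is nonincreasing.*
* **(C)** $f''\ge0$, $\ \beta\le1$, *and* $\ t\beta(t)+f(t)\ge0$.

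*Then $\Sigma$ is rotationally symmetric: the field of rotations about some great circle is everywhere tangent to it. The centres of curvature belonging to $\lambda_1$ lie on this circle.*

Conditions (A) and (B) are of first order. Condition (A) is unchanged by reversing the normal, so it applies to every embedded torus whose mean curvature does not change sign. Condition (B) holds whenever $\psi'\le0$, because then $\beta\ge 1$ and $|\lambda_2|\le\lambda_1$. Condition (C) says $\psi''\ge0$ and $0\le s\psi'\le\psi$, so it contains (1.1) and removes the upper bound on $\psi''$.

**Theorem 2 (sharpness).** *For every $\varepsilon>0$ there are constants $\beta\in(\frac13-\varepsilon,\frac13)$ and $c$, and an Alexandrov immersed torus with $H>0$ and $\beta\lambda_1+\lambda_2=c$, to which no nonzero Killing field of $S^3$ is everywhere tangent.*

Thus the constant $\frac12$ in (A) cannot be increased. The examples also show that the last inequality in (C) cannot be dropped.

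Case (C) covers the standard class of concave curvature equations.

**Corollary 3.** *Let $\Phi$ be smooth, symmetric, concave and homogeneous of degree one on an open symmetric convex cone in $\mathbb R^2$, with positive partial derivatives. Every Alexandrov immersed torus satisfying $\Phi(\lambda_1,\lambda_2)=c\ge0$ is rotationally symmetric.*

Indeed, each component of $\{\Phi=c\}$ is the graph of a convex function $f$ with $\beta=\Phi_1/\Phi_2$. Symmetry and concavity give $\beta\le1$ where $\lambda_1\ge\lambda_2$. Euler's identity gives $\beta\lambda_1+\lambda_2\ge0$. Hence $\lambda_1\ge 0$ and $H\ge0$, and (C) applies.

We also obtain a uniqueness theorem that includes Lawson's conjecture.

**Theorem 4.** *In Theorem 1, suppose also that $\Sigma$ is embedded and $\beta\lambda_1+3\lambda_2<0$. Then $\Sigma$ is congruent to a product of two circles.*

This applies, for example, to $\lambda_2=-c\lambda_1$ for every $c>0$ (choose the side on which $c\le1$). It also applies to every $\psi$ with $\psi(0)=0$ and $0\le\psi'<\frac12$.

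The tori in Theorem 2 are not embedded. I do not settle whether *embedded* elliptic Weingarten tori are rotationally symmetric with no further hypothesis.

### Method

Following [A, ALM, B1, AL], we study the curvature $k\ge\lambda_1$ of the largest inscribed ball, and show that $k=\lambda_1$. Almost every point of $\{k>\lambda_1\}$ shares its ball with exactly one other point, and the resulting involution preserves an explicit finite measure.

We compute the divergence of a vector field built from $\nabla k$ and the connection of the principal frame. The term comparing the two contact points has no sign at a single point. With suitable weights, however, its sum over the pair is nonnegative, and this suffices after integration. The use of semiconvexity to integrate inequalities for $k$ goes back to [B4].

In Sections 2–6, $\Sigma$ is a mean convex, Alexandrov immersed, elliptic Weingarten torus, and $\Omega$ carries the pulled-back metric. In formulas in $\mathbb R^4$ we write $x$ for $F(x)$. The letter $C$ denotes constants depending only on the surface and on the weights introduced below.

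## 2. Inscribed balls

The first lemma follows Hopf's argument, as in [Br, B3].

**Lemma 5.** *$\Sigma$ has no umbilics.*

*Proof.* Write the metric as $e^{2\varphi}|d\zeta|^2$ on $\mathbb C/\Lambda$, and let $q=h_{11}-h_{22}-2ih_{12}$ in these coordinates. Then $|q|=e^{2\varphi}s$, and the Codazzi equations give $q_{\bar\zeta}=e^{2\varphi}H_\zeta$. With $\theta=\max_\Sigma|\psi'(s)|<1$, we obtain almost everywhere
$$|q_{\bar\zeta}|\le\tfrac\theta2\big(|q_\zeta|+|q_{\bar\zeta}|\big)+C|q|,
\qquad\text{hence}\qquad
|q_{\bar\zeta}|\le\tfrac{\theta}{2-\theta}|q_\zeta|+C|q|.$$
By the Bers–Nirenberg representation theorem [BJS, Part II, Ch. 6], such a function is locally of the form $e^{v}\,(g\circ\chi)$. Here $v$ is continuous, $g$ is holomorphic, and $\chi$ is an orientation-preserving homeomorphism.

A torus is not totally umbilic, so the zeros of $q$ are isolated and have positive index. The indices sum to zero. Hence there are no zeros. ∎

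Consequently $\lambda_1,\lambda_2$ are smooth, $s\ge 1/C$, and $\lambda_1>0$. Let $e_1,e_2$ be a local orthonormal principal frame, and write $D_i$ for differentiation along $e_i$.

Let $\varrho(x)$ be the cut distance along the inward normal geodesic from $x$, and let $m(x)\in\Omega$ be the cut point. We use the standard facts that $\varrho$ is positive and continuous, that $\varrho\le\operatorname{arccot}\lambda_1$, and that $m(x)$ has a second nearest point on $\Sigma$ when this inequality is strict. Set
$$k=\cot\varrho,\qquad K=k-\lambda_1\ge0,\qquad L=k-\lambda_2=K+s,\qquad O=\{K>0\}.$$

The map $\exp_{m(x)}$ is defined on the closed ball of radius $\varrho(x)<\pi/2$. Its composition with $F$ is the exponential map of $S^3$. Therefore $F$ maps the closed ball $B_x\subset\Omega$ of radius $\varrho(x)$ about $m(x)$ isometrically onto the convex ball
$$\{p\in S^3:\langle p,kx+N(x)\rangle\ge k\}.$$

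Call $y\in\Sigma\cap B_x$ with $y\ne x$ a *partner* of $x$. Every point of $O$ has a partner. If $y$ is a partner of $x$, two distinct minimizing segments from $\Sigma$ meet at $m(x)$, so neither minimizes beyond it. Thus $B_y=B_x$, and
$$k(y)=k(x),\qquad kx+N(x)=ky+N(y). \tag{2.1}$$

The next lemma is a standard rolling argument; compare [H].

**Lemma 6.** *The function $k$ takes values in $I$.*

*Proof.* Suppose $\max k>\max\lambda_1$, and let $\varrho_0=\min\varrho=\varrho(x)$. The normal exponential map is an immersion on $\Sigma\times[0,\varrho_0]$ and is injective on $\Sigma\times[0,\varrho_0)$.

Since $x$ has a partner, two sheets of the parallel surface at distance $\varrho_0$ pass through $m(x)$. The collars they bound have disjoint interiors. So the sheets are tangent with opposite normals, and their mean curvatures have nonpositive sum.

But each sheet has mean curvature $\sum_i\tan(\arctan\lambda_i+\varrho_0)>H\ge0$, a contradiction. ∎

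For a partner $y$ of $x$, let $y^\top$ be the projection of $y$ to $T_x\Sigma$, and put
$$\delta=1-\langle x,y\rangle,\qquad z=y^\top/\delta .$$
Since $\langle N(x),y\rangle=k\delta$ and $|y|=1$,
$$y=(1-\delta)x+\delta z+k\delta N(x),\qquad \delta=\frac{2}{1+k^2+|z|^2}. \tag{2.2}$$

**Lemma 7.** *For every pair of partners, $K(x)\le C\delta$.*

*Proof.* Let $\gamma:[0,\ell]\to\Sigma$ be a shortest unit speed geodesic from $x$ to $y$. By compactness and the convexity of $B_x$, we have $\ell\le C\operatorname{dist}_\Omega(x,y)\le C\sqrt\delta$.

By (2.1), the function $g(r)=k-\langle kx+N(x),\gamma(r)\rangle$ has double zeros at $0$ and $\ell$. Its fourth derivative is uniformly bounded, so Rolle's theorem gives $|g''(0)|\le C\ell^2$. Finally, $g''(0)=k-h(\gamma',\gamma')\ge K(x)$. ∎

Let $\mathcal R$ be the reflection of $\mathbb R^4$ exchanging $x$ and $y$. By (2.1) it also exchanges their normals, and hence their tangent planes. Let $\tilde h=\mathcal R^{-1}h_y\mathcal R$, an operator on $T_x\Sigma$.

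**Lemma 8.** *The function $k$ is locally semiconvex on $O$. On a subset of full measure in $O$, each point $x$ has a unique partner $\sigma(x)$, and $\sigma$ is an involution of this subset. It preserves the finite measure*
$$d\mu=\frac{KL}{\delta}\,dA .$$
*Almost everywhere on $O$, with $T=(k-\tilde h)^{-1}(k-h)$,*
$$\nabla k=(k-h)z,\qquad \nabla z=\mathrm{Id}+kh+z\otimes z+\frac{T-\mathrm{Id}}{\delta}. \tag{2.3}$$

*Proof.* **Semiconvexity.** Fix $x_0\in O$. The immersion $F$ is injective on the compact set $B_{x_0}$, hence on a neighbourhood $\mathcal U$ of it. For $x$ near $x_0$ we have $B_x\subset\mathcal U$, so no point of $F(\Sigma\cap\mathcal U)$ lies in the interior of $F(B_x)$. By Lemma 7, the partners of such $x$ stay away from $x_0$. Thus, for some $\epsilon>0$ and all $x$ near $x_0$,
$$k(x)=\sup\left\{\frac{\langle N(x),y\rangle}{1-\langle x,y\rangle}:\ y\in\Sigma\cap\mathcal U,\ |y-x_0|\ge\epsilon\right\},$$
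and the supremum is attained at every partner. These functions of $x$ are uniformly bounded in $C^2$, so $k$ is semiconvex near $x_0$.

**The map $\sigma$.** Let $O_1\subset O$ be the set where $k$ is differentiable. Differentiating the quotient above gives $\nabla k=(k-h)z$ on $O_1$, for every partner. By (2.2) the partner is then unique. Uniqueness and Lemma 7 imply that $\sigma$ is continuous on $O_1$.

By Alexandrov's theorem [V, Theorems 14.1 and 14.25], $\nabla k|_{O_1}$ is differentiable on a set $O_2$ of full measure. Its derivative is the absolutely continuous part of the distributional Hessian. By (2.2), $\sigma$ is also differentiable on $O_2$, relative to $O_1$.

For $v\in T_x\Sigma$ we have $\mathcal Rv=v+\langle v,z\rangle(x-y)$. Differentiating (2.1) in a direction $\xi$ therefore gives
$$(k-h_y)\,d\sigma(\xi)=(k-h)\xi+\langle\nabla k,\xi\rangle(x-y)=\mathcal R(k-h)\xi .$$
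The right side is invertible in $\xi$. Hence $y\in O$ and $d\sigma=\mathcal RT$. Denoting values at $y$ by a star,
$$|\det d\sigma|=\frac{KL}{K^*L^*}>0 .$$

The set $O_2$ is a countable union of sets on which $\sigma$ is Lipschitz, so the area formula applies. Since the Jacobian is positive, preimages of null sets are null. Thus $O_2\cap\sigma^{-1}(O_2)$ has full measure, and $\sigma$ is an involution of it that preserves $KL\,dA$. As $\delta$ is symmetric in $x$ and $y$, it preserves $\mu$. Lemma 7 shows that $\mu$ is finite.

**The derivative of $z$.** Using $d\sigma=\mathcal RT$, we find
$$\nabla_\xi\, y^\top=T\xi-\delta\langle T\xi,z\rangle z-(1-\delta)\xi+k\delta\, h\xi,
\qquad
\xi(\delta)=-\delta\langle z,\xi+T\xi\rangle .$$
The quotient rule gives the second formula in (2.3). ∎

## 3. The divergence identity

Write $t=\lambda_1$ and $p_i=D_i\lambda_1$. Define $a,b$ by $\nabla_{e_1}e_1=ae_2$ and $\nabla_{e_2}e_1=be_2$. The Codazzi equations give
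$$a=p_2/s,\qquad b=-\beta p_1/s. \tag{3.1}$$
We have $\operatorname{div}e_1=b$ and $\operatorname{div}e_2=-a$. The field $V=be_1-ae_2$ does not depend on the signs of the $e_i$, so it is globally defined. The Gauss equation reads
$$\operatorname{div}V=-(1+\lambda_1\lambda_2).$$

Let $U,W,Y$ be smooth functions on the triangle $\{(k,t)\in I^2:t\le k\}$. We also regard
$$K=k-t,\qquad L=k-f(t),\qquad s=t-f(t),\qquad \beta=\beta(t)$$
as functions on this triangle. On $O$, define
$$X=Uz_1e_1+Wz_2e_2+YV,\qquad G_1=U/L,\qquad G_2=W/K .$$

**Lemma 9.** *Almost everywhere on $O$,*
$$\operatorname{div}X=Q+Z+\frac{KL}{\delta}P. \tag{3.2}$$
*Here $Q=\sum_{i=1}^2(A_iz_i^2+B_iz_ip_i+E_ip_i^2)$, with*
$$
\begin{aligned}
A_1&=\partial_k(KU),& B_1&=\partial_tU-\frac\beta s\,(U-W+K\partial_kY),& E_1&=-\frac\beta s\,\partial_tY,\\
A_2&=\partial_k(LW),& B_2&=\partial_tW+\frac1s\,(U-W-L\partial_kY),& E_2&=-\frac1s\,\partial_tY,
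\end{aligned}
$$
*and*
$$Z=U(1+k\lambda_1)+W(1+k\lambda_2)-Y(1+\lambda_1\lambda_2),$$
$$P=G_1\Big(\frac1{K^*}-\frac1K\Big)+G_2\Big(\frac1{L^*}-\frac1L\Big)+(G_2-G_1)\Big(\frac1{K^*}-\frac1{L^*}\Big)\sin^2\vartheta .$$
*The angle $\vartheta$ is that between $e_1$ and the eigendirection of the larger eigenvalue of $\tilde h$.*

*Proof.* The product rule gives
$$
\begin{aligned}
\operatorname{div}X={}&U(\nabla z)_{11}+W(\nabla z)_{22}+z_1D_1U+z_2D_2W+(U-W)(bz_1+az_2)\\
&+bD_1Y-aD_2Y-Y(1+\lambda_1\lambda_2).
\end{aligned}
$$
Insert (3.1) and (2.3), noting that $D_1k=Kz_1$ and $D_2k=Lz_2$. The terms not involving $T-\mathrm{Id}$ sum to $Q+Z$. The remaining terms are $\delta^{-1}[U(T_{11}-1)+W(T_{22}-1)]$, where
$$T_{11}=K\Big(\frac{\cos^2\vartheta}{K^*}+\frac{\sin^2\vartheta}{L^*}\Big),\qquad
T_{22}=L\Big(\frac{\sin^2\vartheta}{K^*}+\frac{\cos^2\vartheta}{L^*}\Big).$$
They equal $KLP/\delta$. ∎

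We will also use the equivalent form
$$Z=(U+W-Y)(1+\lambda_1\lambda_2)+UL\lambda_1+WK\lambda_2. \tag{3.3}$$

## 4. Integration over pairs

Call $(U,W,Y)$ *admissible* if the following hold on the part $t<k$ of the triangle.

* **(W1)** $K^2/C\le U\le W$, $\ K/C\le W$, and $\ \big|\frac UK-\frac{\beta Y}s\big|+\big|\frac WL-\frac Ys\big|\le CK$.
* **(W2)** The quadratic form $Q$ in $(z,p)$ is nonnegative, and vanishes only if $z=0$.
* **(W3)** $Z\ge0$.
* **(W4)** For $t<t^*<k$, with stars denoting values at $(k,t^*)$,
$$(G_1-G_1^*)\Big(\frac1{K^*}-\frac1K\Big)+(G_2-G_2^*)\Big(\frac1{L^*}-\frac1L\Big)\ge0 .$$

**Proposition 10.** *If admissible weights exist, then $k=\lambda_1$ on $\Sigma$.*

*Proof.* **Step 1: the pair term.** Write $P^*=P\circ\sigma$. By (W1), $G_2>G_1>0$. Partners have the same value of $k$, so (W4) gives
$$P+P^*\ge(G_2-G_1)\Big(\frac1{K^*}-\frac1{L^*}\Big)\sin^2\vartheta\ge0. \tag{4.1}$$
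If $K\ge K^*$, only the second term of $P$ can be negative. Since $0\le L^*-L\le C(K-K^*)$, we get
$$P\ge-C\,\frac WK\,(K-K^*)\ge-C\qquad\text{when }K\ge K^*. \tag{4.2}$$

**Step 2: a cutoff.** Let $S=\operatorname{diag}(U/K,\,W/L)$ in the principal frame. Then $X=S\nabla k+YV$, and $S$ is positive definite and locally Lipschitz on $O$. The singular part of the Hessian of a semiconvex function is nonnegative. Hence the distributional divergence of $X$ is at least the locally integrable function (3.2).

By (3.1) and (W1), $|X-S\nabla K|\le CK$ and $S\ge (K/C)\,\mathrm{Id}$. Completing the square gives
$$\langle X,\nabla K\rangle\ge-CK .$$
Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The function $\eta=\chi(K/\varepsilon)$ is Lipschitz with compact support in $O$. Therefore
$$\int_O\eta\,(Q+Z)\,dA+\int_O\eta P\,d\mu\le-\int_O\langle X,\nabla\eta\rangle\,dA\le C\operatorname{Area}\{0<K\le2\varepsilon\}. \tag{4.3}$$
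Both integrals on the left exist, because $Q$ and $Z$ are bounded on the support of $\eta$. The right side tends to zero with $\varepsilon$.

**Step 3: symmetrization.** If $K\ge K^*$, then $\eta\ge\eta^*$ and
$$\eta P+\eta^*P^*=\eta^*(P+P^*)+(\eta-\eta^*)P .$$
The case $K\le K^*$ is symmetric. By (4.2) and the invariance of $\mu$,
$$2\int_O\eta P\,d\mu\ge\int_O\min(\eta,\eta^*)\,(P+P^*)\,d\mu-C\int_O|\eta-\eta^*|\,d\mu .$$
The last integral tends to zero, since $\mu$ is finite and $\eta,\eta^*\to1$ almost everywhere. Fatou's lemma and (4.3) now give
$$\int_O(Q+Z)\,dA+\frac12\int_O(P+P^*)\,d\mu\le0 .$$
By (W2), (W3) and (4.1), $z=0$ and $\sin\vartheta=0$ almost everywhere on $O$.

**Step 4: conclusion.** Since $z=0$ almost everywhere, also $\nabla z=0$ almost everywhere. Then (2.2) and (2.3) give $\delta=2/(1+k^2)$ and $T=\mathrm{Id}-\delta(\mathrm{Id}+kh)$. Multiplying by $(k-h)^{-1}$ yields
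$$(k-\tilde h)^{-1}=k\delta\,\mathrm{Id}-(k-h)^{-1}.$$
So the larger eigenvalue of $\tilde h$ belongs to $e_2$, which means $\sin^2\vartheta=1$ almost everywhere on $O$. This is compatible with Step 3 only if $O$ has measure zero. As $O$ is open, it is empty. ∎

## 5. Construction of the weights

### Case (A)

Put $\kappa=K/L\in[0,1)$ and take
$$U=\kappa^2,\qquad W=\kappa,\qquad Y=\kappa+\kappa^2 .$$
Condition (W1) is immediate, since $U/K$, $W/L$ and $Y$ are all $O(K)$. By (3.3), $Z=K^2H/L\ge0$, which is (W3).

We have $\partial_k\kappa=(1-\kappa)/L$, $\ \partial_t\kappa=-(1+\beta\kappa)/L$, and $s=(1-\kappa)L$. Hence
$$
\begin{aligned}
A_1&=\kappa^2(3-2\kappa),& B_1&=-\frac{2\kappa(1+2\beta\kappa)}L,& E_1&=\beta E_2,\\
A_2&=1,& B_2&=-\frac{2+(3+\beta)\kappa}L,& E_2&=\frac{(1+2\kappa)(1+\beta\kappa)}{(1-\kappa)L^2}.
\end{aligned}
$$
Expanding the discriminants gives
$$4A_1E_1-B_1^2=\frac{4\kappa^2}{(1-\kappa)L^2}\Big[(3\beta-1)+(1+3\beta^2)\kappa\Big],$$
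$$4A_2E_2-B_2^2=\frac{\kappa^2}{(1-\kappa)L^2}\Big[(3+6\beta-\beta^2)+(3+\beta)^2\kappa\Big].$$
Both are positive for $\kappa>0$ and $\frac13\le\beta\le3$. This proves (W2).

Here $G_1=K^2/L^3$ and $G_2=1/L$. For $t<t^*<k$ we have $K>K^*$ and $0<L^*-L\le3(K-K^*)$. Therefore
$$G_1-G_1^*\ge KK^*\Big(\frac1{L^3}-\frac1{L^{*3}}\Big)\ge\frac{3KK^*(L^*-L)}{(LL^*)^2}.$$
The expression in (W4) is thus at least
$$\frac{L^*-L}{(LL^*)^2}\Big[3(K-K^*)-(L^*-L)\Big]\ge0 .$$

### Case (B)

For the rest of this section we use the notation
$$s_\tau=\tau-f(\tau),\qquad\beta_\tau=\beta(\tau),\qquad K_\tau=k-\tau,\qquad L_\tau=k-f(\tau).$$
In particular $s_k=k-f(k)$ and $\beta_k=\beta(k)$. For $t\le\tau\le k$ we have $0\le K_\tau<L_\tau\le s_k$.

Take $Y=1$ and
$$U=U_0:=1-\frac L{s_k}=\frac{f(t)-f(k)}{s_k},\qquad W=W_0:=1-\frac K{s_k}.$$
Since $U_0=\beta K/s+O(K^2)$ and $U_0\ge K/C$, condition (W1) holds. Direct substitution gives $B_i=E_i=0$ and
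$$A_1=A_2=A_0:=U_0W_0+\frac{\beta_kKL}{s_k^2}>0,$$
which proves (W2).

We have $G_1=1/L-1/s_k$ and $G_2=1/K-1/s_k$. So the expression in (W4) equals $2(1/L-1/L^*)(1/K^*-1/K)>0$.

Finally,
$$s_kZ=(\lambda_1+\lambda_2)\big(1-kf(k)\big)-\big(k+f(k)\big)(1-\lambda_1\lambda_2).$$
This is a positive multiple of $\sin(\Theta(t)-\Theta(k))$, where $\Theta(\tau)=\arctan\tau+\arctan f(\tau)$. Mean convexity and (B) give $0\le\Theta(k)\le\Theta(t)<\pi$, so (W3) holds.

### Case (C)

Now $\beta$ is nonincreasing and at most $1$. Let $Y=Y(k)>0$ solve
$$Y'=-\omega,\qquad \omega:=\frac{1-\beta_k}{s_k}\,Y\ge0 .$$
Then
$$\omega'=-\frac{2\omega}{s_k}-\frac{\beta'(k)Y}{s_k}\ge-\frac{2\omega}{s_k}. \tag{5.1}$$
Take $U=YU_0+\omega U_1$ and $W=YW_0+\omega W_1$, where
$$U_1=2\int_t^k\frac{(L_\tau-L)L_\tau}{s_\tau^2}\,d\tau,\qquad
W_1=K+2\int_t^k\frac{(K-K_\tau)K_\tau\beta_\tau}{s_\tau^2}\,d\tau .$$
For fixed $k$, put
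$$J_1(t)=\int_t^k\frac{L_\tau}{s_\tau^2}\,d\tau,\qquad J_2(t)=\int_t^k\frac{\beta_\tau K_\tau}{s_\tau^2}\,d\tau .$$
Then $J_1\ge J_2\ge0$, and
$$\partial_tU_1=-2\beta J_1,\qquad \partial_tW_1=-1-2J_2,\qquad J_1+J_2=\frac Ks,\qquad W_1-U_1=s(J_1-J_2). \tag{5.2}$$
The last two identities hold at $t=k$ and are checked, in order, by differentiating in $t$.

**(W1).** This follows from case (B), since $0\le U_1\le W_1$, $U_1=O(K^2)$ and $W_1=O(K)$.

**(W2).** We have $E_i=0$. By (5.2),
$$B_1=\omega\Big[\partial_tU_1+\frac\beta s(W_1-U_1+K)\Big]=0,\qquad
B_2=\omega\Big[\partial_tW_1+\frac{U_1-W_1+L}s\Big]=0 .$$
Next,
$$\partial_kU_1=2U_0+2\int_t^k\frac{L_\tau-L}{s_\tau^2}\,d\tau,\qquad
\partial_kW_1=1+2\int_t^k\frac{(K-K_\tau)\beta_\tau}{s_\tau^2}\,d\tau .$$
Together with (5.1), these give
$$A_1\ge YA_0+\omega KU_0+2\omega\int_t^k\frac{L_\tau-L}{s_\tau^2}\Big(K+L_\tau-\frac{2KL_\tau}{s_k}\Big)d\tau,$$
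$$A_2\ge YA_0+\omega KU_0+2\omega\int_t^k\frac{(K-K_\tau)\beta_\tau}{s_\tau^2}\Big(L+K_\tau-\frac{2LK_\tau}{s_k}\Big)d\tau .$$
The integrands are nonnegative because $K,L,K_\tau,L_\tau\in[0,s_k]$. So $A_1,A_2>0$.

**(W3).** The function $Z_0=U+W-Y$ vanishes at $t=k$, and
$$\partial_tZ_0=\frac{Y(\beta_k-\beta)}{s_k}-2\omega(\beta J_1+J_2)\le0 .$$
Hence $Z_0\ge0$. If $\lambda_2\ge0$, then (3.3) gives $Z\ge0$.

Otherwise write $\lambda_2=-ct$ with $c>0$, so that
$$Z=Z_0+kt\,\big(U-cW+cYt/k\big).$$
By (C), the function $-f(\tau)/\tau$ is nondecreasing, and $\beta_\tau\ge-f(\tau)/\tau\ge c$ for $\tau\ge t$. By (5.2),
$$U_1-cW_1=-cK+2\int_t^k\big(\beta_\tau J_1(\tau)-cJ_2(\tau)\big)\,d\tau\ge-cK .$$
Convexity gives $U_0\ge\beta_kK/s_k$, and (C) gives $s_k\le k(1+\beta_k)$. Therefore
$$\frac{U-cW}{Y}+\frac{ct}k\ \ge\ U_0+\frac{c\beta_kK}{s_k}-\frac{cK}k\ \ge\ \frac Kk\cdot\frac{\beta_k-c}{1+\beta_k}\ \ge\ 0 .$$

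**(W4).** For fixed $k$, put
$$M_1(t)=2\int_t^k\frac{L_\tau^2}{s_\tau^2}\,d\tau,\qquad M_2(t)=2\int_t^k\frac{\beta_\tau K_\tau^2}{s_\tau^2}\,d\tau .$$
Then $M_1\ge M_2$, and $M_2$ is nonincreasing. Differentiation gives
$$\partial_tG_1=-\frac{\beta}{L^2}(Y+\omega M_1),\qquad \partial_tG_2=\frac1{K^2}(Y-\omega M_2).$$
Let $\langle\cdot\rangle_K$ and $\langle\cdot\rangle_L$ denote averages over $[t,t^*]$ with weights $K_\tau^{-2}$ and $\beta_\tau L_\tau^{-2}$, respectively. The expression in (W4) equals
$$\Big(\frac1{K^*}-\frac1K\Big)\Big(\frac1L-\frac1{L^*}\Big)\Big[2Y+\omega\big(\langle M_1\rangle_L-\langle M_2\rangle_K\big)\Big].$$
The ratio $\beta_\tau K_\tau^2/L_\tau^2$ of the two weights is nonincreasing. Chebyshev's integral inequality therefore gives $\langle M_1\rangle_L\ge\langle M_2\rangle_L\ge\langle M_2\rangle_K$. This proves (W4).

## 6. Symmetry and uniqueness

**Proof of Theorem 1.** By Section 5 and Proposition 10, $k=\lambda_1$. We now argue along the lines of [AL, B3].

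Let $\gamma$ be the geodesic of $\Sigma$ through $x$ with direction $e_1$. Near $x$ the surface lies outside the interior of $F(B_x)$. So
$$g(r)=\lambda_1(x)-\langle\lambda_1(x)x+N(x),\gamma(r)\rangle\ge0$$
for small $r$. Since $g(0)=g'(0)=g''(0)=0$, we get $0=g'''(0)=-D_1\lambda_1$.

Thus $D_1\lambda_1=D_1\lambda_2=0$ and $b=0$ everywhere, and $[e_1,e_2]=-ae_1$. It follows that $D_1D_2\lambda_1=0$, and hence $D_1a=0$. Put $w=ae_2+\lambda_1N-x$. Differentiating in $\mathbb R^4$,
$$D_1e_1=w,\qquad D_2e_1=0,\qquad D_1w=-|w|^2e_1,\qquad D_2w=aw .$$
The last identity follows from the first two and the commutator.

So the plane $\Pi=\operatorname{span}(e_1,w)$ is constant. The projection of $x$ to $\Pi$ is $-w/|w|^2\neq0$. Hence the field of rotations of $\Pi$ is a nonzero multiple of $e_1$ along $\Sigma$. Finally, $\lambda_1x+N$ is orthogonal to $\Pi$, so the centres of curvature lie on the great circle $S^3\cap\Pi^\perp$. ∎

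**Proof of Theorem 4.** The torus is rotationally symmetric and misses the axis. It can therefore be written as
$$x=\frac{(e^{i\theta},\Gamma)}{R},\qquad R=\sqrt{1+|\Gamma|^2},$$
where the simple closed plane curve $\Gamma$ is the central projection of the profile curve.

The hypothesis gives $\lambda_2<0$, so $\Gamma$ is strictly convex. Let $u(\alpha)$ be its support function. Then $u+u''>0$, $R^2=1+u^2+u'^2$, and
$$\lambda_1=\frac{uR}{\sqrt{1+u^2}},\qquad \lambda_2=-\frac{R^3}{(u+u'')(1+u^2)^{3/2}},\qquad -\frac{\lambda_1^3}{\lambda_2}=u^3(u+u''). \tag{6.1}$$
In particular $u>0$. Since $RR'=u'(u+u'')$, the derivative $\lambda_1'$ is a positive multiple of $u'$, and $\lambda_2'$ is a negative multiple of $u'$.

Suppose $u$ is not constant. We first show that $\{u'\ne0\}$ has at least four components. Along the profile $dN=-\lambda_2\,dx$, so integration by parts gives
$$\oint\lambda_2'\,\frac{(1,\Gamma)}R\,d\alpha=0 .$$
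If there were at most three components, $\Gamma$ would split into two arcs with $\lambda_2'\ge0$ on one and $\lambda_2'\le0$ on the other. Pairing the identity with an affine function vanishing at the two endpoints would give a contradiction.

On the other hand, $\beta\lambda_1+3\lambda_2<0$ says that $-\lambda_1^3/\lambda_2$ has positive derivative with respect to $\lambda_1$. The function $v=uu'$ satisfies
$$v''+4v=u^{-2}\big(u^3(u+u'')\big)' .$$
By (6.1), $v(v''+4v)>0$ wherever $v\neq0$. Thus $\int v'^2<4\int v^2$ on each component of $\{u'\ne0\}$. By Wirtinger's inequality, each component has length greater than $\pi/2$. Four such intervals do not fit in a circle of length $2\pi$.

So $u$ is constant, and $\Sigma$ is a product torus. ∎

The strict inequality in Theorem 4 is needed. Consider the quadrics $x_1^2+x_2^2=c_1x_3^2+c_2x_4^2$ with $c_1\ne c_2$ close to $\frac12$. Here $\Gamma$ is a centred ellipse, so $u^3(u+u'')$ is constant. By (6.1), these are elliptic Weingarten tori with $\beta\lambda_1+3\lambda_2=0$. They are mean convex and satisfy (A), but they are not products.

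## 7. Sharpness

**Proof of Theorem 2.** We bifurcate from a cover of a product torus, a device familiar for constant mean curvature tori (see [KSS]).

Fix $0<r<\pi/4$ and a positive multiple $n$ of $3$. For a small function $u$ of $(\alpha,\gamma)\in\mathbb R/2\pi\mathbb Z\times\mathbb R/2\pi n\mathbb Z$, consider
$$F_u=\big(\cos(r+u)\,e^{i\gamma},\ \sin(r+u)\,e^{i\alpha}\big).$$
This torus bounds a solid torus in the $n$-fold cover of $S^3\setminus(\{0\}\times S^1)$, so it is Alexandrov immersed.

At $u=0$ we have $\lambda_1=\cot r$ and $\lambda_2=-\tan r$, so $H>0$. The linearizations of the principal curvatures are
$$\dot\lambda_1=-\frac{u_{\alpha\alpha}+u}{\sin^2r},\qquad \dot\lambda_2=-\frac{u_{\gamma\gamma}+u}{\cos^2r}.$$

Restrict to functions that are even in each variable and $\pi$-periodic in $\alpha$. On this class,
$$\mathcal F(\beta,u)=\beta(\lambda_1-\cot r)+(\lambda_2+\tan r)$$
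is a smooth map from a neighbourhood of $\mathbb R\times\{0\}$ in $\mathbb R\times C^{3,1/2}$ to $C^{1,1/2}$, and $\mathcal F(\beta,0)=0$. With $\rho=\beta\cot^2r$, its linearization is $-\cos^{-2}r$ times
$$\mathcal L_\rho u=\rho\,(u_{\alpha\alpha}+u)+u_{\gamma\gamma}+u .$$
The eigenfunctions of $\mathcal L_\rho$ are $\cos(2j\alpha)\cos(l\gamma/n)$ for $j,l\ge0$, with eigenvalues $\rho(1-4j^2)+1-l^2/n^2$.

Take $\rho_0=\frac13(1-n^{-2})$ and determine when the eigenvalue vanishes.

* For $j=0$ it would require $3l^2=4n^2-1$, which is impossible modulo $3$.
* For $j=1$ it vanishes exactly when $l=1$.
* For $j\ge2$ it is negative, because $15\rho_0>1$.

So the kernel is spanned by $\phi=\cos2\alpha\,\cos(\gamma/n)$. The operator is elliptic and self-adjoint, so its range is the orthogonal complement of $\phi$. In particular $\partial_\rho\mathcal L_\rho\,\phi=-3\phi$ is not in the range.

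These are the hypotheses of the Crandall–Rabinowitz theorem [CR]. It gives solutions
$$u_\epsilon=\epsilon\phi+o(\epsilon),\qquad \beta_\epsilon\to\tfrac13(1-n^{-2})\tan^2r\quad(\epsilon\to0).$$
They are smooth by elliptic regularity, and $H>0$ for small $\epsilon$. For $n$ large and $r$ close to $\pi/4$, the limit of $\beta_\epsilon$ is less than $\frac13$ and as close to it as we wish.

Suppose that, along a sequence of nonzero $\epsilon\to0$, Killing fields $\xi_\epsilon$ of unit norm are tangent to these tori. A subsequence converges to a nonzero Killing field $\xi$ tangent to the product torus. So $\xi$ is a constant combination of $\partial_\alpha$ and $\partial_\gamma$. We have $\xi_\epsilon(\lambda_1)=0$, and
$$\lambda_1=\cot r+\frac{3\epsilon}{\sin^2r}\,\phi+o(\epsilon)\quad\text{in }C^1 .$$
Hence $\xi(\phi)=0$, which forces $\xi=0$, a contradiction. So for small $\epsilon\ne0$ no nonzero Killing field is everywhere tangent to the torus. ∎
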